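\documentclass[12pt, a4paper]{amsproc}
\usepackage{amssymb}

\newcommand{\U}{{\mathfrak U}}
\newcommand{\V}{{\mathfrak V}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\E}{{\mathfrak E}}
\newcommand{\Oo}{{\mathfrak O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\var}[1]{\mathrm{var}( #1 )}
\newcommand{\Wr}{\,\mathrm{Wr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Join decompositions of varieties]{Join Decompositions of Product Varieties and of Varieties Generated by Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a locally finite variety of groups, generated by finite wreath products, which is not an irredundant join of join-irreducible varieties. This solves Problem 5.44 of the Kourovka Notebook, posed by A.Yu.~Ol'shanskii. We also construct a soluble join-irreducible variety $\U$ such that, for every non-trivial proper variety $\V$, the product $\U\V$ is not even a finite join of join-irreducible varieties. So a question of L.G.~Kov\'acs, going back to Hanna Neumann, has a negative answer for all these right-hand factors at once. Finally, we give a criterion for a product of a nilpotent and a soluble variety to be join-irreducible, under a restriction on torsion in the second factor. It classifies, in particular, the join-irreducible product varieties generated by a finite group.
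\end{abstract}

\maketitle

\section{Introduction}

\noindent
A wreath product $A\Wr B$ often generates only a part of the product variety $\var A\var B$. For $A$ nilpotent of finite exponent and $B$ abelian, V.H.~Mikaelian \cite{Mik} determined exactly when
\begin{equation}
\tag{$*$}\label{star}
\var{A\Wr B}=\var A\var B .
\end{equation}
Our subject is the wider question of how product varieties, and varieties generated by wreath products, are assembled from their proper subvarieties. A non-trivial variety is \emph{join-irreducible} if it is not the join of two proper subvarieties. A join of varieties, finite or infinite, is \emph{irredundant} if it decreases whenever one member is omitted. Write $\E$ for the trivial variety, $\Oo$ for the variety of all groups, and $F_\infty(\V)$ for the $\V$-free group of countably infinite rank. Our first two results are:

\begin{thm}\label{T1}
There is a soluble locally finite variety $\X$, generated by wreath products of finite groups, which is not an irredundant join of join-irreducible varieties. Moreover, none of the products $\X\V$ with $\V\ne\Oo$ is such a join.
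\end{thm}

\begin{thm}\label{T2}
There is a join-irreducible variety $\U$, soluble of length at most $4$, such that for every variety $\V\ne\E,\Oo$ the product $\U\V$ is not a join of finitely many join-irreducible varieties. One can choose $\U$ so that even the join of all its proper subvarieties is proper.
\end{thm}

The restrictions on $\V$ cannot be dropped, since $\Oo$ and $\U\E=\U$ are join-irreducible.

For a nilpotent first factor we can say precisely when irreducibility is lost. Call a word $w(x_1,\dots,x_j)$, $j\ge1$, \emph{multilinear of degree $j$} in $\U$ if in every group of $\U$ its values are central and it is a homomorphism in each argument. It is \emph{non-trivial} if it is not a law of $\U$. If $\U$ is nilpotent of class $c$, then $[x_1,\dots,x_c]$ is such a word.

\begin{thm}\label{T3}
Let $\U$ be a nilpotent variety of class $c\ge 1$. Let $\V$ be a soluble variety such that every periodic abelian verbal subgroup of $F_\infty(\V)$ has finite exponent. Then $\U\V$ is join-irreducible if and only if $\U$ is join-irreducible and:
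\begin{enumerate}
\item[a)] either every non-trivial multilinear word of $\U$ has degree $c$;
\item[b)] or the exponent of $\U$ is a power of a prime $p$, and every abelian verbal subgroup of $F_\infty(\V)$ is a $p$-group.
\end{enumerate}
\end{thm}

The assumption on torsion holds if $\V$ has finite exponent or $F_\infty(\V)$ is torsion-free. It also holds if $\V$ is nilpotent or metabelian, because every verbal subgroup is then defined by finitely many words \cite{HN,Cohen}. So the theorem covers all the products considered in \cite{Mik}. Conditions (a) and (b) can both fail, already for a subvariety of the variety of the dihedral group of order $32$. In that example a wreath product violating \eqref{star} generates one member of a decomposition (Section~\ref{Sex}).

\vskip2mm
A variety with the minimum condition on subvarieties is a finite irredundant join of join-irreducible ones. An arbitrary variety is still a join of join-irreducible ones, by Zorn's lemma. In Problem 5.44 of the Kourovka Notebook \cite{Kour}, where irredundant joins are called irreducible unions, A.Yu.~Ol'shanskii asks: \textit{``Is every variety an irreducible union of (finitely or infinitely many) varieties each of which cannot be decomposed into a union of two proper subvarieties?''} Theorem~\ref{T1} answers this in the negative.

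The interaction of joins with products is the subject of Hanna Neumann's Problem 7 (see \cite{HN,KN}). L.G.~Kov\'acs \cite{Kov} recorded as unsolved the following weak version of it: must $\U\V$ be join-irreducible whenever $\U$ is? He proved this when $\U$ is abelian, and when $F_\infty(\U)$ has no non-trivial abelian verbal subgroup. J.J.~Woeppel \cite{Woe} proved it for metabelian nilpotent $\U$ of small class and abelian $\V$, the exponents being finite and coprime. According to its summary, Yu.G.~Kleiman's paper \cite{Kl2} also treats the relation between decompositions into a join and into a product. We could not consult its full text, so we claim no priority for the bare existence of a pair $\U,\V$ with a negative answer. The point of Theorem~\ref{T2} is that a single $\U$ works for all $\V$. The point of Theorem~\ref{T3} is the exact criterion, which also yields counterexamples generated by finite groups.

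\vskip2mm
Theorem~\ref{T1} rests on the independent systems of finite groups found by Ol'shanskii \cite{Ol}. For Theorem~\ref{T2} we use a word whose values are as independent as possible. This idea is Kleiman's \cite{Kl2}, and our way of separating fourth powers follows the examples of R.M.~Bryant \cite{Bry} and Kleiman \cite{Kl1}. We combine it with representations of $GL_2(\Z)$ and with the Euclidean norm on a relation module. Theorem~\ref{T3} is reduced, by means of A.L.~Shmel'kin's embedding \cite{Shm}, to questions on modules over group rings. General facts about varieties and wreath products are taken from \cite{HN}.

\section{Verbal subgroups in free groups of product varieties}\label{Spre}

We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. The subvarieties of a variety $\X$ correspond to the verbal, that is, fully invariant, subgroups of $F_\infty(\X)$, and joins correspond to intersections. Call a verbal subgroup $C\ne1$ \emph{uniform} if any two non-trivial verbal subgroups of $F_\infty(\X)$ contained in $C$ intersect non-trivially. Thus $\X$ is join-irreducible exactly when $F_\infty(\X)$ is uniform.

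\begin{lem}\label{Llat}
Let $\X\neq\E$ be a join of join-irreducible varieties $\X_\alpha$.
\begin{enumerate}
\item If the join is irredundant, then $F_\infty(\X)$ has a uniform verbal subgroup.
\item If the join is finite, then $F_\infty(\X)$ contains no direct product of infinitely many non-trivial verbal subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_\alpha$ correspond to $\X_\alpha$, so that $\bigcap N_\alpha=1$. A verbal subgroup $C\ne1$ with $C\cap N_\alpha=1$ embeds in $F_\infty(\X_\alpha)$ and is therefore uniform. For (1) take $C=\bigcap_{\beta\ne\alpha}N_\beta$. For (2) suppose that $L_1\times L_2\times\cdots$ is such a product. Since $L_{2i-1}L_{2i}$ is not uniform, the subgroups $L_{2i-1}L_{2i}\cap N_1$ form another such product, lying in $N_1$. Repeating this for $N_2,N_3,\dots$ we arrive at one lying in $\bigcap N_\alpha=1$, which is absurd.
\end{proof}

The following notation is used throughout. Let $F$ be the free group on the letters $X=\{x_1,x_2,\dots\}$. For varieties $\U\ne\E$ and $\V\ne\Oo$ put
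$$
R=\V(F),\quad G=F/R,\quad M=R/R',\quad \Phi=F/\U(R),\quad H=R/\U(R).
$$
Then $G=F_\infty(\V)$ and $\Phi=F_\infty(\U\V)$. The group $R$ is free of countably infinite rank, so $H\cong F_\infty(\U)$. Every verbal subgroup of $H$ is verbal in $\Phi$. To \emph{delete} free generators means to apply the endomorphism sending them to $1$ and fixing the others.

Let $\tilde M=\bigoplus_i e_i\Z G$ be a free right module, and define $\partial:F\to\tilde M$ by
$$
\partial x_i=e_i,\qquad \partial(uv)=(\partial u)v+\partial v .
$$
By the Magnus embedding, $\partial$ identifies the $G$-module $M$ with the kernel of the map $\tilde M\to\Z G$, $e_i\mapsto x_i-1$. So $M$ is a pure subgroup of the free abelian group $\tilde M$. Supports and coefficients of its elements refer to the basis $\{e_ig\}$.

\begin{lem}\label{Lfresh}
Let $G_0=\langle x_1,\dots,x_n\rangle\le G$ and $k\ge1$. There are $m_1,\dots,m_k\in M$ such that the elements $m_ig$ $(i\le k,\ g\in G_0)$ have pairwise disjoint supports, and the coefficients of each have greatest common divisor $1$. Hence finitely many of these elements can be sent to arbitrarily prescribed elements of an abelian group by a homomorphism defined on $M$.
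\end{lem}

\begin{proof}
Take disjoint infinite sets $X_1,\dots,X_k$ of letters avoiding $x_1,\dots,x_n$, and let $G_i=\langle X_i\rangle\le G$. As $\V\ne\Oo$, the Magnus embedding for the free group on $X_i$ gives a non-zero element of $M$ in $\bigoplus_{x_l\in X_i}e_l\Z G_i$. Divide it by the greatest common divisor of its coefficients to get $m_i$. The supports are disjoint because the $X_i$ are disjoint and $G_i\cap G_0=1$. The required homomorphism can then be defined on all of $\tilde M$.
\end{proof}

\begin{lem}\label{Less}
Every non-trivial normal subgroup of $\Phi$ meets $H$ non-trivially.
\end{lem}

\begin{proof}
Otherwise some $1\ne g\in G$ acts trivially on $H/H'=M/eM$, where $e\ne1$ is the exponent of $\U$ (possibly $0$). But Lemma~\ref{Lfresh} gives an $m$ for which the coefficients of $mg-m$ have greatest common divisor $1$.
\end{proof}

\section{Wreath products of independent groups and the proof of Theorem~\ref{T1}}

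We use the fact by which Ol'shanskii \cite{Ol} obtained a continuum of locally finite varieties (see also \cite{VL}): \emph{some soluble variety of finite exponent $e$ contains an infinite sequence of finite groups, none of which belongs to the variety generated by the others.}

Arrange these groups in pairs $P_{i,0},P_{i,1}$, $i=1,2,\dots$. Let $u_{i,\varepsilon}$ be a word which is not a law in $P_{i,\varepsilon}$ but is a law in all the other groups of the sequence. Fix a prime $q$ not dividing $e$, and let $C_q$ be the cyclic group of order $q$. For every finite sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of zeros and ones put $B_\sigma=P_{1,\sigma_1}\times\dots\times P_{n,\sigma_n}$, and define
$$
\X=\var{\,C_q\Wr B_\sigma \mid \text{all } \sigma\,}.
$$
This variety is soluble of finite exponent, hence locally finite.

\begin{lem}\label{Lsplit}
For every $1\ne h\in F_\infty(\X)$ there are verbal subgroups $W_0,W_1$ with $W_0\cap W_1=1$, each of which meets the normal closure of $h$ non-trivially.
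\end{lem}

\begin{proof}
Call a word \emph{basic} if in every $C_q\Wr B_\sigma$ all its values lie in the base group. The word $y^e$ is basic, and every element of a base group is one of its values.

The normal closure of $h$ contains a basic word $w$ which is not a law of $\X$. If $h$ is basic, take $w=h$. Otherwise $h$ has a value outside some base group. This value does not centralize the base group, so we may take $w=[h,y^e]$ with a new letter $y$.

Choose $\sigma=(\sigma_1,\dots,\sigma_n)$ such that $w$ has a value $f\ne1$ in $C_q\Wr B_\sigma$. For $\varepsilon=0,1$ put
$$
w_\varepsilon=[w,u_{n+1,\varepsilon}],
$$
where $u_{n+1,\varepsilon}$ is written in new letters. This element lies in the normal closure of $h$. Let $W_\varepsilon$ be the verbal subgroup it defines.

Embed $C_q\Wr B_\sigma$ in $C_q\Wr(B_\sigma\times P_{n+1,\varepsilon})\in\X$, extending functions trivially outside $B_\sigma$. Let $b\ne1$ be a value of $u_{n+1,\varepsilon}$ in $P_{n+1,\varepsilon}$. The functions $f$ and $f^b$ have disjoint supports, so $[f,b]\ne1$. Hence $w_\varepsilon\ne1$ in $F_\infty(\X)$.

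Now let $\tau$ be any finite sequence. For at least one $\varepsilon$ the group $P_{n+1,\varepsilon}$ is not among the factors of $B_\tau$. Then $u_{n+1,\varepsilon}$ is a law of $B_\tau$, so both $w$ and $u_{n+1,\varepsilon}$ take their values in the abelian base group of $C_q\Wr B_\tau$. Thus $w_\varepsilon$ is a law of this wreath product. It follows that each element of $W_0\cap W_1$ is a law in all the groups generating $\X$, that is, $W_0\cap W_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Use the notation of Section~\ref{Spre} with $\U=\X$; the case $\V=\E$ is included. Let $C$ be a non-trivial verbal subgroup of $\Phi$. By Lemma~\ref{Less} it contains an element $h\ne1$ of $H\cong F_\infty(\X)$. Take $W_0,W_1\le H$ from Lemma~\ref{Lsplit}. Then $C\cap W_0$ and $C\cap W_1$ are non-trivial verbal subgroups of $\Phi$ with trivial intersection. So $\Phi$ has no uniform verbal subgroup, and Lemma~\ref{Llat}(1) applies.
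\end{proof}

\section{A word with independent values}

Here we construct the variety of Theorem~\ref{T2}. In this section $E^n$ denotes the subgroup generated by the $n$th powers in a group $E$.

\begin{lem}\label{Lfourth}
Let $E$ be a free group and $s$ a non-trivial element of $\bar E=E/E^2$. There are a group $K$ of derived length at most $3$, an involution $z\in K$ and a homomorphism $\kappa_s:E\to K$ such that $\kappa_s(x^4)=z$ if $xE^2=s$, and $\kappa_s(x^4)=1$ otherwise.
\end{lem}

\begin{proof}
Write $\bar E$ additively. For each coset $\{g,g+s\}$ take a dihedral group of order $8$ generated by involutions $y_g,y_{g+s}$. Let $D$ be the central product of these groups, with common centre $\langle z\rangle$. Then $D/\langle z\rangle$ is the space of finitely supported functions $f:\bar E\to\F_2$. An element with image $f$ has square $z^{Q(f)}$, where
$$
Q(f)=\sum_{\{g,g+s\}}f(g)f(g+s).
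$$
Let $\bar E$ act on $D$ by translating the subscripts, and put $K=D\rtimes\bar E$.

Take $h\in\bar E$ and $d\in D$ with image $f$. Then $(dh)^2\in D$ has the image $f'(g)=f(g)+f(g+h)$, so $(dh)^4=z^{Q(f')}$. If $h=0$, then $f'=0$. If $h\ne0,s$, translation by $h$ preserves $f'$ and pairs off the cosets, so $Q(f')=0$. If $h=s$, then $Q(f')=\sum_gf(g)$.

Choose a linear form $\lambda$ on $\bar E$ with $\lambda(s)=1$. Let $\kappa_s$ send a free generator with image $h$ in $\bar E$ to $y_0^{\lambda(h)}h$. The map $dh\mapsto\sum_gf(g)$ is a homomorphism $K\to\F_2$. Hence every $x\in E$ with image $h$ is sent to some $dh$ with $\sum_gf(g)=\lambda(h)$, and the lemma follows.
\end{proof}

Let $\Lambda$ be a free abelian group of countable rank. We identify pairs of its elements with homomorphisms $\alpha:\Z^2\to\Lambda$. Call $\alpha$ a \emph{frame} if it has a left inverse, that is, if the pair is part of a basis. The image of a frame is its \emph{plane}. For $u\in F$ let $\bar u$ be its image in $F/F'$.

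Consider the polynomial
$$
a(x,y)=(x+1)(y+1)^2(y+1+x+x^2)^3\in\F_2[x,y].
$$
Let $b(x,y)$ be the product, in some fixed order, of the conjugates $[x,y]^{x^iy^j}$ over all monomials $x^iy^j$ occurring in $a$.

\begin{lem}\label{Lrigid}
Let $u,v,u',v'\in F$, and let $(\bar u,\bar v)$ be a frame. Then $b(u,v)\notin(F')^2$. If $b(u',v')\equiv b(u,v)$ modulo $(F')^2$, then $\bar u'=\bar u$ and $\bar v'=\bar v$.
\end{lem}

\begin{proof}
Take the map $\partial$ for $R=F'$ and reduce it modulo $2$. On $F'$ it is a homomorphism vanishing on $(F')^2$. Let the four words involve only $x_1,\dots,x_n$. Let $\mathcal O$ be the localization of $\F_2[x_1^{\pm1},\dots,x_n^{\pm1}]$ at the augmentation ideal. It is a regular local ring, hence factorial; let $\mm$ be its maximal ideal. Omitting the bars, for arbitrary $u,v$ we have in $\mathcal O^n$
\begin{equation}\label{Eb}
\partial b(u,v)=a(u,v)\big((\partial u)(v+1)+(\partial v)(u+1)\big).
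\end{equation}
Both $\partial u$ modulo $\mm$ and $u+1$ modulo $\mm^2$ are given by the vector $\tilde u\in\F_2^n$ of exponent sums of $u$. The elements
\begin{equation}\label{Eprimes}
u+1,\qquad v+1,\qquad v+1+u+u^2
\end{equation}
lie in $\mm$ and have linear parts $\tilde u$, $\tilde v$, $\tilde u+\tilde v$. The bracket in \eqref{Eb} has coordinates in $\mm$ and linear part $\tilde u\otimes\tilde v+\tilde v\otimes\tilde u$. So \eqref{Eb} is non-zero modulo $\mm^8$ exactly when $\tilde u,\tilde v$ are linearly independent. This proves the first claim. It also shows that in the second claim $\tilde u',\tilde v'$ are independent.

For an independent pair the elements \eqref{Eprimes} are pairwise non-associated primes of $\mathcal O$. Moreover, the matrix with rows $\partial u,\partial v$ has an invertible $2\times2$ minor, so the coordinates of the bracket generate the ideal $(u+1,v+1)$. Hence $a(u,v)$ is the greatest common divisor of the coordinates of \eqref{Eb}. Therefore $a(u,v)$ and $a(u',v')$ are associated. Comparing the multiplicities $1,2,3$, we see that each element of \eqref{Eprimes} divides its counterpart for $u',v'$.

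Since $u,v$ are part of a basis, the elements \eqref{Eprimes} are prime in the Laurent polynomial ring as well. As they lie in the augmentation ideal, the divisibilities hold in that ring. The first two give $u'=u^i$ and $v'=v^j$, where $i,j$ are odd by independence. The third gives
$$
(1+u+u^2)^j=1+u^i+u^{2i}
$$
in $\F_2((u))$. The left side is a power series beginning with $1+u$. Hence $i=1$, and then $j=1$.
\end{proof}

Put $\Gamma=GL_2(\Z)$. We need an infinite simple left $\F_2\Gamma$-module $S$. To get one, take a non-abelian free normal subgroup $\Gamma_0$ of finite index. It maps onto the group of permutations of $\Z$ generated by the shift and the transposition $(0\ 1)$. This group contains all transpositions, so it acts irreducibly on the $\F_2$-space of finite subsets of even size. The induced $\Gamma$-module is a finite direct sum of infinite simple $\Gamma_0$-modules. Let $S$ be any simple $\Gamma$-submodule of it.

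The group $\Gamma$ acts freely on frames by composition on the right, and its orbits correspond to the planes. Define
$$
T(\Lambda)=\F_2[\text{frames of }\Lambda]\otimes_{\F_2\Gamma}S=\bigoplus_{\text{planes }P}T_P .
$$
For any frame $\alpha$ with plane $P$ the map $\xi\mapsto\alpha\otimes\xi$ is an isomorphism $S\to T_P$. We put $\alpha\otimes\xi=0$ when $\alpha$ is not a frame. An endomorphism $f$ of $\Lambda$ then acts on $T(\Lambda)$ by $\alpha\otimes\xi\mapsto f\alpha\otimes\xi$.

\begin{lem}\label{Lsimple}
No non-zero proper subgroup of $T(\Lambda)$ is invariant under all endomorphisms of $\Lambda$.
\end{lem}

\begin{proof}
Let $\tau=\sum_{i=1}^k\alpha_i\otimes\xi_i$, where the planes are distinct and all $\xi_i\ne0$. Extend $\alpha_1$ to a basis; only finitely many basis vectors are involved. Write $\alpha_i$ as a matrix with two columns, with an upper $2\times2$ block $A_i$ and a lower block $B_i$. Then $B_i\ne0$ for $i>1$.

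Let $f:\Lambda\to\Z^2$ have the matrix $(I\mid C)$, with $C$ to be chosen. The $2\times2$ minors of $(I\mid C)$ are linearly independent polynomials in the entries of $C$. For $i>1$ some minor of $\alpha_i$ using a row of $B_i$ is non-zero. By the Cauchy--Binet formula, $\det(f\alpha_i)$ is a non-constant polynomial. So there is an integer matrix $C$ with $\det(f\alpha_i)\ne\pm1$ for all $i>1$.

For any frame $\beta$ the endomorphism $\beta f$ now sends $\tau$ to $\beta\otimes\xi_1$. These elements generate $T(\Lambda)$, because $S$ is simple.
\end{proof}

Fix $0\ne\xi_0\in S$ and put $w(x,y)=b(x,y)^4$.

\begin{lem}\label{LU}
There is a variety $\U$ of derived length at most $4$ with the following properties. The verbal subgroup $W$ of $F_\infty(\U)$ defined by $w$ lies in every non-trivial verbal subgroup. There is an isomorphism $\theta:W\to T(F/F')$ with
\begin{equation}\label{Etheta}
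\theta(w(u,v))=(\bar u,\bar v)\otimes\xi_0\qquad\text{for all }u,v\in F.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{Lfourth} to $E=F'$. Together the maps $\kappa_s$ give a homomorphism from $E^4$ to the $\F_2$-space whose basis consists of the non-trivial elements of $E/E^2$. It sends $x^4$ to the basis vector $xE^2$, or to $0$ if $x\in E^2$. It is trivial on $E^4\cap F^{(4)}$, where $F^{(4)}=E'''$ is the fourth derived subgroup of $F$.

Send the basis vector $b(u,v)E^2$ to $(\bar u,\bar v)\otimes\xi_0$ whenever $(\bar u,\bar v)$ is a frame, and send all other basis vectors to $0$. By Lemma~\ref{Lrigid} this is well defined, and the resulting homomorphism $\theta:w(F)\to T(F/F')$ satisfies \eqref{Etheta} for all pairs, frames or not. It is surjective because $\xi_0$ generates $S$. By \eqref{Etheta} it commutes with the endomorphisms of $F$, so its kernel $N_0$ is verbal in $F$. Also $N_0F^{(4)}\cap w(F)=N_0$.

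By Zorn's lemma choose a verbal subgroup $N\ge N_0F^{(4)}$ maximal subject to $N\cap w(F)=N_0$, and let $\U=\var{F/N}$. A verbal subgroup properly containing $N$ meets $w(F)$ in more than $N_0$. By Lemma~\ref{Lsimple} it contains $w(F)$.
\end{proof}

\section{The proof of Theorem~\ref{T2}}

Let $\iota\in\Gamma$ be the matrix interchanging the two coordinates.

\begin{lem}\label{LSigma}
The set $\Sigma=\{\gamma\in\Gamma\mid\gamma\iota\gamma^{-1}\iota\text{ has finite order}\}$ is finite. There are non-zero $\xi_1,\xi_2,\ldots\in S$ such that the sum of the subspaces $\langle\Sigma\xi_i\rangle$ is direct.
\end{lem}

\begin{proof}
For $\gamma\in\Sigma$ write $\gamma\iota\gamma^{-1}=\left(\begin{smallmatrix}r&s\\ t&-r\end{smallmatrix}\right)$, where $r^2+st=1$. The product of this matrix with $\iota$ has determinant $1$, trace $s+t$ and finite order. So either that product is $\pm I$, or $|s+t|\le1$. In the latter case
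$$
(2r)^2-(s-t)^2=4-(s+t)^2\in\{3,4\},
$$
which leaves finitely many possibilities. The centralizer of $\iota$ is $\{\pm I,\pm\iota\}$, so $\Sigma$ is finite.

Let $\Omega$ be the span of $\Sigma$ in $\F_2\Gamma$, a finite set. Suppose $\xi_1,\dots,\xi_{i-1}$ are chosen, and let $Y=\sum_{l<i}\Omega\xi_l$. Let $S'$ be the intersection of the kernels of those $\omega\in\Omega$ for which $\omega S$ is finite. It has finite index in $S$. For each of the other $\omega$, the subgroup $\{\xi\mid\omega\xi\in Y\}$ has infinite index in $S$. No group is a finite union of subgroups of infinite index \cite{BHN}, so some non-zero $\xi_i\in S'$ lies outside all these subgroups. Then $\Omega\xi_i\cap Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\U$ from Lemma~\ref{LU}. The word $w$ is a law in every proper subvariety of $\U$ but not in $\U$. So the join of all proper subvarieties is proper.

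Let $\V\ne\E,\Oo$. Applying Lemma~\ref{LU} to the free group $R$ in place of $F$, we identify $w(H)$ with $T(M)$. An endomorphism $\varphi$ of $F$ acts on this group through its action on $M$, and $\varphi(mg)=\varphi(m)\varphi(g)$. Hence for each $\xi\in S$ the subgroup
$$
L_\xi=\langle\,(m,mg)\otimes\xi\mid m\in M,\ g\in G\,\rangle
$$
is verbal in $\Phi$. Since $x_1\ne1$ in $G$, Lemma~\ref{Lfresh} provides a frame $(m_1,m_1x_1)$. So $L_\xi$ is non-trivial if $\xi\ne0$.

Give $\tilde M$ the Euclidean norm in which the basis $\{e_ig\}$ is orthonormal. Then $\|m\|=\|mg\|$. So if $\alpha=(m,mg)$ is a frame, $\iota$ preserves the positive definite form $x\mapsto\|\alpha(x)\|^2$ on $\Z^2$. If $\alpha\gamma$ is another frame of this kind with the same plane, then $\gamma\iota\gamma^{-1}$ preserves the same form. The isometry group of this form in $\Gamma$ is finite, so $\gamma\in\Sigma$.

For every plane $P$ possessing frames of this kind, fix one such frame $\alpha_P$. We have shown that
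$$
L_\xi\subseteq\bigoplus_P\alpha_P\otimes\langle\Sigma\xi\rangle .
$$
For the elements $\xi_i$ of Lemma~\ref{LSigma} the subgroups $L_{\xi_1},L_{\xi_2},\dots$ therefore generate their direct product. Lemma~\ref{Llat}(2) completes the proof.
\end{proof}

\section{Multilinear words and products with a nilpotent first factor}

From now on $\U$ is nilpotent of class $c\ge1$, and $\V\ne\Oo$.

Recall a standard fact: \emph{if an element $h$ of a relatively free group is killed by each of the deletions $\delta_1,\dots,\delta_j$ of $j$ disjoint sets of free generators, then it lies in the $j$th term $\gamma_j$ of the lower central series.} Indeed, $h$ is fixed by the maps $x\mapsto x\,\delta_i(x)^{-1}$. Applying them in turn to a preimage of $h$ in the absolutely free group gives a preimage killed by every $\delta_i$. Each non-constant monomial in its Magnus power series then has degree at least $j$. In particular, non-trivial multilinear words have degree at most $c$.

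\begin{lem}\label{Lstruct}
Let $\U$ be join-irreducible. Then either $F_\infty(\U)$ is torsion-free, or the exponent of $\U$ is a power of a prime $p$. Condition {\rm(a)} of Theorem~\ref{T3} holds in the first case, and it holds in the second case if $c\le p$.
\end{lem}

\begin{proof}
The variety $\U$ is generated by a finitely generated nilpotent group \cite[35.12]{HN}. Such a group is a subdirect product of a torsion-free group and finitely many finite groups of prime power order. One of these factors must generate $\U$, which gives the alternative.

Let $W$ be the verbal subgroup of $F_\infty(\U)$ defined by a non-trivial multilinear word of degree $d$. Then $W\cap\gamma_c\ne1$. The endomorphism raising all free generators to the power $k$ acts on $W$ as the power $k^d$, and on $\gamma_c$ as the power $k^c$. In the first case this forces $d=c$. In the second case, taking for $k$ a primitive root modulo $p$, we get $d\equiv c\pmod{p-1}$. If $d=1$, every element of $W$ has the form $x_1^{n_1}\cdots x_l^{n_l}$, so $W\cap\gamma_2=1$ and $c=1$. Thus $d<c$ implies $d\ge2$ and $c\ge p+1$.
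\end{proof}

The multilinear words of degree $j$, taken modulo the laws of $\U$, form a finitely generated abelian group $D_j$, which we write additively. Their values depend only on the images of the arguments modulo the derived subgroup. Let $G^j$ be the direct power, and let $D_j[G^j]$ consist of the finite formal sums $a=\sum w_g\,g$ with $w_g\in D_j$ and $g=(g_1,\dots,g_j)\in G^j$. For $m_1,\dots,m_j\in M$ put
$$
a(m_1,\dots,m_j)=\prod_gw_g(m_1g_1,\dots,m_jg_j)\in H .
$$
For a verbal subgroup $L$ of $\Phi$, let $J_j(L)$ be the group of those $a$ all of whose values lie in $L$. Clearly $J_j(L_1\cap L_2)=J_j(L_1)\cap J_j(L_2)$. The group $J_j(L)$ is invariant under:
\begin{enumerate}
\item[i)] left multiplication by $G^j$ (translate the arguments);
\item[ii)] right multiplication by the elements $\Delta(z)=(z,\dots,z)$, $z\in G$ (conjugate the values);
\item[iii)] the automorphisms of $G$ permuting the letters;
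\item[iv)] simultaneous permutations of the arguments of the $w_g$ and of the coordinates of $G^j$.
\end{enumerate}

\begin{lem}\label{Llin}
A verbal subgroup $L$ of $\Phi$ is non-trivial if and only if $J_j(L)\ne0$ for some $j$.
\end{lem}

\begin{proof}
Let $a\in J_j(L)$ have a coefficient $w_g\ne0$. Take $m_1,\dots,m_j$ from Lemma~\ref{Lfresh}, with $G_0^j$ containing the support of $a$. Some endomorphism of the abelian group $M$ sends $m_1g_1,\dots,m_jg_j$ to the images of $j$ distinct free generators of $R$, and sends the other relevant translates of the $m_i$ to $0$. It lifts to an endomorphism of $H$, which takes $a(m_1,\dots,m_j)$ to the value of $w_g$ on free generators. So $L\ne1$.

Conversely, let $L\ne1$. By Lemma~\ref{Less} we may assume $L\le H$. Let $F^+$ be free on $X\cup Y$, where $Y=\{y_1,y_2,\dots\}$, and let $R^+$ be the kernel of the map $F^+\to G$ which extends $F\to G$ and kills $Y$. Put
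$$
\Phi^+=F^+/\U(R^+),\qquad H^+=R^+/\U(R^+).
$$
The group $R^+$ is freely generated by a basis of $R$ and the elements $y^t$, where $y\in Y$ and $t$ runs over a transversal of $R$ in $F$. The words defining $L$ define a verbal subgroup $L^+\le H^+$ of $\Phi^+$. It is non-trivial, since $\Phi$ is a retract of $\Phi^+$.

Let $\delta_y$ be the deletion of $y\in Y$. Choose $1\ne h\in L^+$ killed by the largest possible number $j\ge0$ of these deletions, say by those of $y_1,\dots,y_j$. The maximum exists, as $j\le c$ by the fact recalled above.

If $h'\in L^+$ is killed by these $j$ deletions and $y$ is another letter of $Y$, then $h'\delta_y(h')^{-1}$ is killed by $j+1$ deletions. Hence
\begin{equation}\label{Efix}
\delta_y(h')=h'.
\end{equation}
In particular, $h$ lies in the subgroup $\Phi_j$ generated by $X$ and $y_1,\dots,y_j$. Let $\psi$ be the endomorphism of $\Phi^+$ fixing $Y$ and sending each $x_i$ to $x_iy_{j+i}$. Applying \eqref{Efix} to $h'=\psi(h)$ we get $\psi(h)=h$. Further, for $y=y_{j+1}$ and $i\le j$ we have
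\begin{equation}\label{Emult}
[h,y]=1,\qquad h(\dots,y_iy,\dots)\,h(\dots,y,\dots)^{-1}h(\dots,y_i,\dots)^{-1}=1,
\end{equation}
because the left sides lie in $L^+$ and are killed by $j+1$ deletions.

Let $H^*$ be the $\U$-free group on symbols $y^g$ ($y\in Y$, $g\in G$), permuted naturally by $G$. Define $\rho:\Phi^+\to H^*\rtimes G$ by sending $x_i$ to its image in $G$ and $y$ to $y^1$. We use Shmel'kin's embedding theorem \cite{Shm}. It says that if a free group maps onto $G$ with kernel $R_0$, and each free generator is sent instead to its image in $G$ multiplied by its own symbol $y^1$, then the resulting map to $H^*\rtimes G$ has kernel $\U(R_0)$. Hence $\rho\psi$ is injective on $\Phi_j$.

So $h^*=\rho(h)=\rho\psi(h)$ is a non-trivial word in the symbols $y_i^g$, $i\le j$; in particular $j\ge1$. By \eqref{Emult}, its values in groups of $\U$ are central, and it is a homomorphism in each of the $j$ blocks of variables $(y_i^g)_{g\in G}$. Splitting every block into single coordinates gives
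$$
h^*=\prod_{g\in G^j}w_g(y_1^{g_1},\dots,y_j^{g_j}),\qquad 0\ne a=\sum w_g\,g\in D_j[G^j].
$$
With the $g_i$ lifted to $F$, the same product defines an element of $\Phi_j$. Its image under $\rho\psi$ is also $h^*$, since conjugating an argument within $H^*$ does not change the value of a multilinear word. So this element equals $h$. Finally, the homomorphisms $\Phi^+\to\Phi$ fixing $X$ and sending $Y$ arbitrarily into $H$ carry $L^+$ into $L$. Thus $a\in J_j(L)$.
\end{proof}

For $\V=\E$ the lemma says that every non-trivial verbal subgroup of $F_\infty(\U)$ contains a non-trivial multilinear word.

\section{The proof of Theorem~\ref{T3}}

The proof is divided into three lemmas. The random ordering in the first is a device used in coding theory by I.~Tamo and A.~Barg \cite{TB}. The second is modelled on A.E.~Zalesskii's intersection theorem for group rings of soluble groups (see \cite[Chapter 9]{Pas}).

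\begin{lem}\label{La}
Let $\U$ be join-irreducible and satisfy {\rm(a)}. If $G$ is amenable, for instance soluble or locally finite, then $\U\V$ is join-irreducible.
\end{lem}

\begin{proof}
Let $L_1,L_2$ be non-trivial verbal subgroups of $\Phi$. By (a) and Lemma~\ref{Llin} the groups $J_c(L_i)$ are non-zero, and it suffices to show that they intersect non-trivially. Use the alternative of Lemma~\ref{Lstruct}. In the torsion-free case put $k=\Q$ and tensor $D_c$ and $J_c(L_i)$ with $\Q$. Otherwise put $k=\F_p$ and pass to their subgroups annihilated by $p$. We obtain a finite-dimensional $k$-space $D$ and non-zero subspaces $J^{(1)},J^{(2)}$ of $D[G^c]$ satisfying (i)--(iv). We must prove $J^{(1)}\cap J^{(2)}\ne0$.

Let $D^{(i)}$ be the space of coefficients at $1$ of the elements of $J^{(i)}$. By (i) we have $J^{(i)}\subseteq D^{(i)}[G^c]$. By (iv) the space $D^{(i)}$ is invariant under permutations of arguments. Choose non-trivial words $w_i\in D^{(i)}\cap D_c$. The verbal subgroups they define in $F_\infty(\U)$ intersect non-trivially. So they share a non-trivial multilinear word $w$, whose degree is $c$ by (a).

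Write $w$ as a product of factors $w_i(x_{l_1},\dots,x_{l_c})^{\pm1}$. Delete the letters after $x_c$, and then apply the maps $x\mapsto x\,\delta(x)^{-1}$ for the deletions $\delta$ of $x_1,\dots,x_c$. These maps are homomorphisms on the central subgroup defined by $w_i$. They fix $w$, and together they remove all factors except those in which $(l_1,\dots,l_c)$ is a permutation of $(1,\dots,c)$. Hence $w\in D^{(1)}\cap D^{(2)}$.

Fix $\varepsilon>0$ with $4\varepsilon\dim D<1$, and fix a basis of each $D^{(i)}$. For every basis vector $v$ take an element of $J^{(i)}$ with coefficient $v$ at $1$, and let $s$ be the number of other points in its support. Choose $n$ so that $\int_0^1(1-t^s)^n\,dt<\varepsilon$ for all these $s$. By (iii), $J^{(i)}$ contains $n$ copies $a_{v,1},\dots,a_{v,n}$ of this element written in disjoint sets of letters. Their supports meet pairwise only in $1$. Let $K$ be the union of all these supports. By amenability there is a finite non-empty set $\Omega\subseteq G^c$ such that $gK\subseteq\Omega$ for at least $(1-\varepsilon)|\Omega|$ of the points $g\in\Omega$.

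Order $\Omega$ by independent labels, uniformly distributed in $[0,1]$. If $gK\subseteq\Omega$, the probability that $g$ is the greatest point in none of the supports of $ga_{v,1},\dots,ga_{v,n}$ equals the integral above. So for each $i$ there is an ordering in which at least $(1-2\varepsilon)|\Omega|\dim D^{(i)}$ of the terms $v\,g$ are leading terms of elements of $J^{(i)}\cap D^{(i)}[\Omega]$. Elements with these distinct leading terms are linearly independent. Thus the codimension of $J^{(i)}\cap D^{(i)}[\Omega]$ in $D^{(i)}[\Omega]$ is less than $|\Omega|/2$.

Each $J^{(i)}$ therefore meets the $|\Omega|$-dimensional space $(kw)[\Omega]$ in a subspace of dimension greater than $|\Omega|/2$. These two subspaces intersect non-trivially.
\end{proof}

\begin{lem}\label{Lb}
Let $\U$ be join-irreducible of $p$-power exponent. Let $G$ be soluble, and let each of its abelian verbal subgroups be a $p$-group of finite exponent. Then $\U\V$ is join-irreducible.
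\end{lem}

\begin{proof}
The centralizer of a verbal subgroup $Z$ of $G$ is verbal. Indeed, let $g$ centralize $Z$, let $z\in Z$, and let $\varphi$ be an endomorphism. A copy $z'$ of $z$ in new letters lies in $Z$, and some endomorphism sends $g$ to $\varphi(g)$ and $z'$ to $z$. So $[\varphi(g),z]=1$.

Let $N$ be a maximal abelian verbal subgroup of $G$. Let $Z$ be maximal among the verbal subgroups with $N\le Z\le C_G(N)$ and $Z'\le N$. The centre of $Z$ is $N$, by maximality of $N$. Moreover $C_G(Z)=N$. Otherwise let $E/N$ be the last non-trivial term of the derived series of $C_G(Z)/N$. Then $EZ$ satisfies the conditions imposed on $Z$, so $E\le Z\cap C_G(Z)=N$, a contradiction. The class of $Z$ is at most $2$. If $p^e$ is the exponent of $N$, the $p^e$th powers in $Z$ are central, so $Z$ is a locally finite $p$-group.

We claim: \emph{if $P\le Z$ is finite, $t\in G$, and $z^t\in\langle P,z\rangle$ for all $z\in Z$, then $t\in Z$.} Suppose $t\notin Z$. For each $u\in P$ the element $tu^{-1}$ fails to commute with some $z_u\in Z$. Passing to copies, we may write the $z_u$ in pairwise disjoint sets of letters not occurring in $t$ or $P$. Their product $z$ commutes with no $tu^{-1}$, as deletions show. Thus $z^t\ne z^u$ for all $u\in P$. On the other hand, $z^t=z^iu_1[z,u]$ with $u,u_1\in P$, since $Z$ has class at most $2$. Deleting the letters of $z$ gives $u_1=1$, and deleting the other letters gives $z^i=z$. So $z^t=z^u$, a contradiction.

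For a finite subgroup $Q$ let $\widehat Q$ be the sum of its elements. Let $L\ne1$ be verbal in $\Phi$, and take $j$ with $J_j(L)\ne0$. Choose $0\ne a\in J_j(L)$ whose support meets the fewest cosets of the direct power $Z^j$. Let $I$ be a set of representatives of these cosets; by (i) we may assume $1\in I$. Choose a finite $P\le Z$ such that $P^jI$ contains the support. The left translates of $a$ by $P^j$ generate a finite abelian $p$-group, in which $P^j$ has a non-zero fixed point. Replacing $a$ by that point we get
$$
a=\sum_{g\in I}w_g\,\widehat{P^j}\,g ,
$$
where all $w_g\ne0$ by minimality.

For $z\in Z$ put $Q=\langle P,z\rangle$. By (i) the element $a'=\sum w_g\,\widehat{Q^j}\,g$ lies in $J_j(L)$, and by (ii) so does
$$
a'\Delta(z)-a'=\sum_{g\in I}w_g\big(\widehat{Q^j}\,g\Delta(z)g^{-1}-\widehat{Q^j}\big)g .
$$
The summand with $g=1$ vanishes, so by minimality all summands vanish. Thus $g_izg_i^{-1}\in\langle P,z\rangle$ for all $z\in Z$ and all coordinates $g_i$ of each $g\in I$. The claim gives $I=\{1\}$. In other words, there is a non-trivial multilinear word whose values on the subgroup $M\widehat P$ all lie in $L$. This remains true if $P$ is replaced by a larger finite subgroup of $Z$.

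For two non-trivial verbal subgroups $L_1,L_2$ we thus have such words $w_1,w_2$ and a common $P$. Let $v(x_1,\dots,x_n)\ne1$ lie in both verbal subgroups of $F_\infty(\U)$ defined by $w_1$ and $w_2$. For each $i$ it is a product of values of $w_i^{\pm1}$ on the letters $x_1,\dots,x_n$. Hence $v(m_1\widehat P,\dots,m_n\widehat P)$ is a well defined element of $L_1\cap L_2$. Take the $m_i$ from Lemma~\ref{Lfresh} with $P\le G_0$. Then an endomorphism of $H$ carries this element to the value of $v$ on free generators, so it is non-trivial.
\end{proof}

\begin{lem}\label{Lnec}
Let $\U$ have $p$-power exponent and a non-trivial multilinear word of degree $d<c$. Let $G$ have a non-trivial abelian verbal subgroup $N$ without elements of order $p$. Then $\U\V$ is not join-irreducible.
\end{lem}

\begin{proof}
Choose $v\in D_d$ and $w\in D_c$ of order $p$. For an $\F_p$-space $V$ take a $\U$-free group whose largest elementary abelian quotient is $V$. Denote by $v(V)$ and $w(V)$ its verbal subgroups defined by $v$ and $w$. They are central, and we write them additively. The values of $v$ and $w$ depend only on the images of the arguments in $V$. So a linear map $f$ of such spaces induces a homomorphism $f_*$ on $v(V)+w(V)$, by acting on the arguments. For $V=M/pM$ the free group is $H$.

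Let $L_1=v(H)$, and let $L_2$ be generated by the elements
\begin{equation}\label{Eper}
\sum_{\pi\in S_c}w(m_1b_{\pi(1)},\dots,m_cb_{\pi(c)}),\qquad m_i\in M,\ b_i\in N .
\end{equation}
Both subgroups are verbal in $\Phi$, and $L_1$ is non-trivial. The group $N$ is infinite, since copies of a non-trivial element in disjoint sets of letters are distinct. Taking the $b_i$ distinct we see that $J_c(L_2)\ne0$, so $L_2$ is non-trivial. We show that $L_1\cap L_2=0$.

Suppose $0\ne x\in L_1\cap L_2$. Write $x$ as a sum of $r$ elements \eqref{Eper}, the $s$th of them formed with $b_{s,1},\dots,b_{s,c}$. Let $V_0\le M/pM\le\tilde M/p\tilde M$ be spanned by all the arguments that occur, and let $N_0$ be generated by all the $b_{s,i}$. The group $N_0$ is residually a finite $p'$-group, and it permutes the basis $\{e_ig\}$ freely. So it has a subgroup $N_1$ of finite index prime to $p$ such that the finitely many basis vectors involved in $V_0$ lie in distinct $N_1$-orbits.

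Let $V$ be the $\F_p$-space whose basis is the set of all $N_1$-orbits. It is a module for $C=N_0/N_1$. The natural $N_0$-map $f:M/pM\to V$ is injective on $V_0$, so $f'f$ is the identity on $V_0$ for some linear $f'$. Hence $f_*x$ is a non-zero element of $v(V)$.

Regard the $b_{s,i}$ as linear maps of $V$, and put
$$
\Theta_s=\sum_{I\subseteq\{1,\dots,c\}}(-1)^{c-|I|}\Big(\sum_{i\in I}b_{s,i}\Big)_* .
$$
If $u$ is $v$ or $w$ and $j$ is its degree, inclusion and exclusion give
$$
\Theta_s\,u(z_1,\dots,z_j)=\sum_\pi u(z_1b_{s,\pi(1)},\dots,z_jb_{s,\pi(j)}),
$$
the sum being over the surjections $\pi:\{1,\dots,j\}\to\{1,\dots,c\}$. So $\Theta_s$ vanishes on $v(V)$, and $f_*x=\sum_s\Theta_sy_s$ for some $y_s\in w(V)$.

The space $w(V)$ is a quotient of $V^{\otimes c}$, and on it $\Theta_s$ is induced by an element of $\F_p[C^c]$. This algebra is a finite product of finite fields. Hence on $w(V)$ the $\Theta_s$ commute and satisfy $\Theta_s^{n+1}=\Theta_s$ for some $n\ge1$. The operator $\prod_{s=1}^r(1-\Theta_s^n)$ therefore kills $f_*x$. But it is the identity on $v(V)$, a contradiction.
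\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Sufficiency is given by Lemmas~\ref{La} and~\ref{Lb}. If $\U$ is not join-irreducible, then $H$, and hence $\Phi$, has two non-trivial verbal subgroups with trivial intersection. So let $\U$ be join-irreducible, and let both (a) and (b) fail. By Lemma~\ref{Lstruct} the exponent of $\U$ is a power of a prime $p$. Some abelian verbal subgroup of $G$ is not a $p$-group. By hypothesis its $p$-component has a finite exponent $p^e$. The $p^e$th powers of its elements then form a non-trivial abelian verbal subgroup without elements of order $p$, and Lemma~\ref{Lnec} applies.
\end{proof}

\section{Comparison with earlier results}

For the pairs of groups studied in \cite{Mik}, Theorem~\ref{T3} reads as follows.

\begin{cor}\label{Cab}
Let $A$ be a nilpotent group of class $c\ge1$ and finite exponent, and let $B$ be abelian. Then $\var A\var B$ is join-irreducible if and only if $\var A$ is join-irreducible (so that $A$ is a $p$-group), and either all non-trivial multilinear words of $\var A$ have degree $c$, or the exponent of $B$ is a power of $p$.
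\end{cor}

By Shmel'kin's theorem \cite{Shm}, a product $\U\V$ of non-trivial varieties is generated by a finite group exactly when $\U$ is nilpotent, $\V$ is abelian, and their exponents are finite and coprime. So \emph{such a product is join-irreducible if and only if $\U$ is join-irreducible and satisfies} (a). Woeppel's theorem \cite{Woe} concerns these products when $\U$ is metabelian of small class. Lemmas~\ref{Lstruct} and~\ref{La} show that for small class most of the other restrictions are unnecessary:

\begin{cor}
Let $\U$ be a join-irreducible nilpotent variety, either of exponent zero, or of $p$-power exponent and class at most $p$. Then $\U\V$ is join-irreducible for every soluble and every locally finite variety $\V$.
\end{cor}

For abelian $\U$, Kov\'acs' theorem \cite{Kov} needs no assumption on $\V$. We do not know whether amenability can be removed from Lemma~\ref{La} when $c>1$.

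\section{Examples and applications}\label{Sex}

\begin{ex}\label{Ex1}
We show that (a) can fail for every prime $p$. Let $\zeta$ be a primitive $p$th root of unity, put $\pi=\zeta-1$, and let
$$
A_p=\big(\Z[\zeta]/(\pi^{2p})\big)\rtimes\langle\zeta\rangle .
$$
This is a finite metabelian $p$-group of class $2p$, and $\gamma_i(A_p)$ is the ideal $(\pi^{i-1})$ for $i\ge2$. The group $A_2$ is dihedral of order $32$. Since $(p^2)=(\pi^{2p-2})$, raising to the power $p^2$ kills $\gamma_3$ and maps $\gamma_2$ onto $\gamma_{2p}$. So $v=[x,y]^{p^2}$ is a multilinear word of degree $2$ and order $p$. The group $A_p$ satisfies the law
\begin{equation}\label{Elaw}
[x,y]^{p^2}=[x,y,{}_{2p-2}\,x]\;[x,y,{}_{2p-2}\,y]\;[x,y,{}_{p-1}\,x,{}_{p-1}\,y]^{-1},
\end{equation}
where a subscript indicates repetition. Indeed, $(\zeta^s-1)^{p-1}\equiv-p\pmod{\pi^p}$ whenever $\zeta^s\ne1$. So each commutator on the right equals $[x,y]^{p^2}$ if all its entries after the second act non-trivially on the module, and equals $1$ otherwise. If both $x$ and $y$ act trivially, then $[x,y]=1$.

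By Zorn's lemma there is a minimal subvariety $\U_p$ of $\var{A_p}$ in which $v$ is not a law. It is join-irreducible by minimality, and its class is $2p$ by \eqref{Elaw}. So (a) fails for it. Being nilpotent of finite exponent, $\U_p$ is generated by a finite metabelian $p$-group $A$.

Let $\V$ be any non-trivial soluble variety. The last non-trivial derived subgroup of $F_\infty(\V)$ either is torsion-free or contains a non-trivial verbal subgroup of prime exponent. By Lemma~\ref{Lnec}, the product $\U_p\V$ is a join of two proper subvarieties for all primes $p$, with at most one exception.
\end{ex}

\begin{ex}
Keep $A$ and $v$ from Example~\ref{Ex1}, and let $\A_n=\var{C_n}$. By Corollary~\ref{Cab}, $\U_p\A_n$ is join-irreducible exactly when $n$ is a power of $p$. Now let $n>1$ be prime to $p$, and let $\U^0$ be the subvariety of $\U_p$ defined by the law $v$. We claim that
$$
\U_p\A_n=\U^0\A_n\vee\var{A\Wr(C_n\times C_n)} .
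$$
The first member is proper, as $v(H)\ne1$. The second is proper by the theorem of \cite{Mik}, since \eqref{star} would require the active group to contain a direct product of $2p$ copies of $C_n$.

To prove the equality we show that every $1\ne x\in v(H)$ survives under a homomorphism from $\Phi$ to a group of the second member. For a finite quotient $C$ of $G$, let $H_C$ be $\U_p$-free on symbols $y_i^g$, $g\in C$. Map $\Phi$ to $H_C\rtimes C$ by $x_i\mapsto x_iy_i^1$. This induces the natural map $M/pM\to V_C=\bigoplus_ie_i\F_pC$. As in Lemma~\ref{Lnec}, for a suitable $C$ the image $x'$ of $x$ in $v(V_C)$ is non-zero.

Since $v$ is bilinear, the identity map of $v(V_C)$ is an integer combination of maps $\eta_*$, where $\eta$ is a sum of at most two distinct primitive idempotents of $\F_pC$. So $\eta_*x'\ne0$ for one such $\eta$. The group $C$ acts on $\eta\F_pC$ through a quotient $\bar C$ embeddable in $C_n\times C_n$, and multiplication by $\eta$ factors through $V_C\to V_{\bar C}$. Hence $x$ survives in $H_{\bar C}\rtimes\bar C$. This group embeds in $H_{\bar C}\Wr\bar C$, which belongs to $\var{A\Wr(C_n\times C_n)}$.
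\end{ex}

\end{document}
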